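\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\lra}{\longrightarrow}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
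\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Det}{det}

\begin{document}
\title{Abstract secant varieties of threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the abstract secant varieties of a smooth projective threefold are normal and Gorenstein in every order $k$, under a positivity bound that is linear in $k$. It follows that all higher secant varieties of a sufficiently positive embedding are unibranch and carry arithmetically Cohen--Macaulay sheaves of rank one.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\geq 2$ and a smooth complex projective variety $X\subseteq \PP^r$ of dimension $n$. The $k$-th abstract secant variety of $X$ is
\[
\Sec_k(X):=\overline{\bigl\{(x_1+\cdots+x_k,\,y)\ :\ y\in \Span\{x_1,\dots,x_k\}\bigr\}}\subseteq \Sym^k X\times \PP^r,
\]
where the $x_i$ range over linearly independent points of $X$. Let $\pi$ and $\alpha$ be its two projections. The image of $\alpha$ is the secant variety $\sigma_k(X)$. Given a line bundle $L$ on $X$, we write $S_{k,L}$ for the descent of $L^{\boxtimes k}$ to $\Sym^kX$. Our main result concerns threefolds, and it puts no restriction on $k$.

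\begin{theorem}\label{thm-main}
Let $X$ be a smooth projective threefold embedded by $L:=\omega_X\otimes A^m\otimes B$, where $A$ is very ample and $B$ is nef. If $m\geq k+3$, then $\Sec_k(X)$ is normal and Gorenstein, and
\[
\omega_{\Sec_k(X)}\cong \pi^*S_{k,\omega_X\otimes L}\otimes \alpha^*\OO_{\PP^r}(-k).
\]
\end{theorem}

For positive enough embeddings, the singularities of $\sigma_2(X)$ were described by Ullery \cite{Ull} and Chou--Song \cite{CS}. Ein, Niu and Park \cite{ENP} treated curves for all $k$. Choi, Lacini, Park and Sheridan \cite{CLPS} proved that $\sigma_k(X)$ is normal when $n\leq 2$ or $k\leq 3$, and determined when it is Cohen--Macaulay. Their framework has since produced determinantal equations \cite{AP}, and effective bounds for projective normality \cite{CP} and for the syzygies of $\sigma_2(X)$ \cite{Lac}. These works rest on a projective bundle over the Hilbert scheme $X^{[k]}$, which resolves $\Sec_k(X)$ as long as $X^{[k]}$ is smooth. This is the reason for the hypothesis that $n\leq 2$ or $k\leq 3$. For a threefold, $X^{[k]}$ is singular when $k\geq 4$ and reducible when $k$ is large \cite{Iar}.

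Threefolds are nevertheless special. For positive enough embeddings, $\sigma_k(X)\setminus\sigma_{k-1}(X)$ is smooth for all $k$ exactly when $n\leq 3$ (see \cite{CLPS}, and \cite{BB,BK} for related results). What was missing in dimension three was control over the points of lower rank. Theorem \ref{thm-main} provides a birational model on which Zariski's main theorem and Serre duality can be used, and we deduce the following.

\begin{theorem}\label{thm-secant}
Let $X$ be a smooth projective threefold embedded by a line bundle $L$.
\begin{enumerate}
\item If $L$ is as in Theorem \ref{thm-main} with $m\geq 2k+3$, then $\sigma_k(X)$ is unibranch, that is, its normalization map is bijective.
\item If $L$ is sufficiently ample, then $\sigma_k(X)$ carries an arithmetically Cohen--Macaulay sheaf of rank one. The Koszul cohomology groups $K_{p,q}$ of its section module vanish unless $0\leq p\leq \operatorname{codim}\sigma_k(X)$ and $0\leq q\leq 3k$.
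\end{enumerate}
\end{theorem}

We do not prove that $\sigma_k(X)$ itself is normal, or that it satisfies property $N_{k+1,p}$. By Theorem \ref{thm-secant}, its normality is now equivalent to its seminormality.

Our method replaces the Hilbert scheme by commuting symmetric matrices. Let $C$ be the scheme of tuples $(T_1,T_2,T_3,u)$, where $u\in\CC^k$ and the $T_i$ are symmetric $k\times k$ matrices subject to the equations $[T_i,T_j]=0$. Set $D:=\CC[C]^{O(k)}$. A diagonal triple amounts to $k$ points $z_1,\dots,z_k\in \CC^3$, and we attach to $z_i$ the mass $a_i:=u_i^2$. Theorem \ref{thm-main} is the global form of the following statement.

\begin{theorem}\label{thm-local}
The ring $D$ is a normal Gorenstein domain of dimension $4k$. Restriction to diagonal matrices identifies it with the algebra generated by the functions
\[
\sum_{i=1}^k f(z_i)\qquad\text{and}\qquad \sum_{i=1}^k a_if(z_i),
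\]
where $f$ ranges over all polynomials on $\CC^3$. Its canonical module has a generator of degree $k$ in the masses.
\end{theorem}

Without the vector $u$, the analogous restriction theorem holds for any number of matrices. It is due to Vaccarino \cite{Vac} and Domokos \cite{Dom} for $GL(k)$, and to Nadimpalli and Pattanayak \cite{NP} for symmetric matrices. With the vector, the number of matrices matters. For six matrices and $k=14$ the ring of invariants is not a domain, because the Gorenstein locus of the corresponding Hilbert scheme is reducible (see \cite{CJN}).

The reason that three matrices behave well is the Jacobi identity. Pairing it with a fourth symmetric matrix $\Phi$, we turn the Koszul complex of the commutators into a complex $\cE$ of modules of covariants. We stratify the nilpotent values of $\Phi$ by their Jordan type. A count of $\mathfrak{sl}_2$-weights then bounds the cohomology of $\cE$ from above, and shows that the top group is $D$. On the other hand, a theorem of Van den Bergh \cite{VdB} implies that $\cE$ is its own Grothendieck dual, which gives the same bound from below. Thus $D$ is the only cohomology group of a self-dual complex, and so it is Gorenstein.

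Several ingredients are borrowed from elsewhere. Trading a relation for a variable of degree two is the Koszul duality of Isik \cite{Isi}. Spinor complexes on four matrices underlie the virtual classes of \cite{Nek,OT}, and an orthogonal version of the corresponding matrix model appears in the physics literature \cite{DF}. Ginzburg \cite{Gin} derived Cohen--Macaulayness from self-duality for commuting pairs, by way of Hodge modules.

\section{Preliminaries}\label{section-preliminaries}

In Sections \ref{section-preliminaries}--\ref{section-localization} we allow $k=1$. Let $V:=\CC^k$ with its standard bilinear form, and let $G:=O(V)$. We write $\End(V)=\fg\oplus\fp$, where $\fg$ consists of the skew-symmetric matrices and $\fp$ of the symmetric ones. Set
\[
g:=\dim\fg=\binom k2,\qquad s:=\dim \fp=\binom{k+1}{2}.
\]
The character $\Det$ of $G$ has order two, and $G$ acts on $\det\fp$ through $\Det^{k+1}$.

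\subsection{Commuting symmetric matrices}
Let $P$ be the ring of polynomials on $\CC^3$. By the first fundamental theorem for the orthogonal group \cite{Pro}, the ring $D$ is generated by the functions $\tr f(T)$ and $\langle u,f(T)u\rangle$ with $f\in P$. We write $D=\bigoplus_{t\geq 0}D_t$, where $D_t$ has degree $2t$ in $u$, and we call this the mass grading.

Let $U_j$ be the scheme of pairs $(I,\varphi)$, where $I\subseteq P$ is an ideal of colength $j$ and $\varphi$ is a linear form on $P/I$ such that the pairing $\varphi(ff')$ is non-degenerate. It is an open subset of a vector bundle of rank $j$ over the Gorenstein locus of the Hilbert scheme of $j$ points in $\CC^3$. As a consequence of the Buchsbaum--Eisenbud structure theorem \cite{BE}, this locus is smooth and irreducible of dimension $3j$ (see \cite{CN,CLPS}). Hence $U_j$ is smooth and irreducible of dimension $4j$.

\begin{lemma}\label{lem-strata}
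The closed points of $\Spec D$ correspond to the pairs $(\xi,\varphi)$, where $\xi\in\Sym^k\CC^3$ and $\varphi$ is a linear form on $P$ that factors through $\OO_Z$ for a finite subscheme $Z$ with cycle $[Z]\leq \xi$. The scheme $\Spec D$ is irreducible of dimension $4k$, and it is smooth outside a closed subset of codimension at least two.
\end{lemma}
\begin{proof}
The image in $\Spec D$ of a point $(T,u)\in C$ is determined by the cycle $\xi$ of joint eigenvalues and by the form $\varphi(f):=\langle u,f(T)u\rangle$. Set $I:=\{f:\varphi(fP)=0\}$. Then
\[
P/I\cong Pu/\bigl(Pu\cap (Pu)^\perp\bigr)
\]
is a subquotient of the $P$-module $V$. Hence $(I,\varphi)\in U_j$ for some $j\leq k$, and the cycle of $P/I$ is at most $\xi$. Conversely, if $\varphi$ factors through $\OO_Z$ with $[Z]\leq\xi$, then the cycle of $P/I$ is again at most $\xi$. We realize $(\xi,\varphi)$ on the orthogonal sum of $P/I$ and $k-j$ one-dimensional modules, with $u=1\in P/I$.

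It follows that the locus $Y_j\subseteq \Spec D$ where $P/I$ has length $j$ is the image of an injective morphism from $U_j\times \Sym^{k-j}\CC^3$. Thus $Y_j$ is irreducible of dimension $3k+j$. The locus $Y_k$ is open, and its preimage in $C$ is the open subscheme where $u$ generates $V$. This subscheme represents the functor of pairs in $U_k$ together with an orthonormal basis of $P/I$. It is therefore a principal $G$-bundle over $U_k$, and $Y_k\cong U_k$ as schemes.

Let $Y^\circ\subseteq\Spec D$ be the open set where $T_1$ has distinct eigenvalues. Once $T_1$ is diagonal, the equations $[T_1,T_i]=0$ say scheme-theoretically that $T_2$ and $T_3$ are diagonal. Hence $Y^\circ$ is the open subset of $\Sym^k\CC^4$ where the $k$ points $(z_i,a_i)$ have distinct first coordinates. It is smooth and irreducible, and it meets every $Y_j$. So $Y^\circ$ is dense, and the complement of $Y_k\cup Y^\circ$ has dimension at most $4k-2$.
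\end{proof}

\subsection{The complex}\label{subsection-complex}
We need two versions of the complex, with and without the vector. For $\epsilon\in\{0,1\}$ set
\[
W:=\fp^{4}\oplus V^{\epsilon},\qquad W':=\fg^{3}\oplus V^{\epsilon}.
\]
We write their points as $(T_1,T_2,T_3,\Phi,u)$ and $(\theta_1,\theta_2,\theta_3,\chi)$, omitting $u$ and $\chi$ when $\epsilon=0$. Define equivariant quadratic maps $\mu:W\to W'$ and $\nu:W\to W'^{\vee}$ by
\begin{align*}
\mu&:=([T_2,T_3],\,[T_3,T_1],\,[T_1,T_2],\,0),\\
\nu(\theta,\chi)&:=\sum_{i=1}^3\tr([\Phi,T_i]\,\theta_i)+\langle \Phi u,\chi\rangle .
\end{align*}
The Jacobi identity gives $\nu(\mu)=0$. On
\[
\cM:=\CC[W]\otimes \textstyle\bigwedge^\bullet W'^{\vee}
\]
let $Q_-$ be contraction with $\mu$, let $Q_+$ be exterior multiplication by $\nu$, and set $Q:=Q_-+Q_+$. Then $Q^2=\nu(\mu)=0$. We give degree $2$ to the entries of $\Phi$, degree $0$ to the entries of $T_i$ and $u$, and degree $-1$ to $W'^\vee$. Then $Q$ has degree $1$. Unless we say otherwise, the word degree refers to this grading. Set
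\[
\cE=\cE_k^\epsilon:=\bigl(\cM\otimes \Det^{k+\epsilon}\bigr)^G.
\]

The complex $\cE$ is a finitely generated graded module over $R:=\CC[W]^G$, and $Q$ is $R$-linear. The degree zero part of $R$ is $R^0=\CC[\fp^3\oplus V^\epsilon]^G$. The coefficients of the characteristic polynomial of $\Phi$ generate a polynomial subring $\Lambda=\Lambda_k\subseteq R$. We denote by $\Gamma\cE$ the total complex of the tensor product of $\cE$ with the extended \v{C}ech complex on these coefficients. Likewise, $\Gamma_\fm\cE$ is formed with homogeneous generators of the irrelevant maximal ideal $\fm\subseteq R$. Up to quasi-isomorphism, these complexes do not depend on the generators.

The next lemma lets us compute with $Q_+$ in place of $Q$.

\begin{lemma}\label{lem-perturb}
Let $(K,Q)$ be a complex with an additional non-negative grading, called exterior degree. Suppose that $Q=Q_-+Q_+$, where $Q_\pm$ changes the exterior degree by $\pm1$. If $H^i(K,Q_+)=0$, then $H^i(K,Q)=0$.
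\end{lemma}
\begin{proof}
Let $c$ be a $Q$-cocycle of degree $i$. Its component of highest exterior degree is a $Q_+$-cocycle, so it equals $Q_+b$ for some $b$ homogeneous in both gradings. The cocycle $c-Qb$ has only components of smaller exterior degree, and we conclude by induction.
\end{proof}

\subsection{Modules of covariants}
We use the following theorem of Van den Bergh (see \cite{VdB} and \cite[Section 4.4]{SVdB}).

\begin{theorem}\label{thm-vdb}
Let $G^\circ$ be a connected reductive group, and let $2\rho$ be the sum of its positive roots. Let $W$ be a self-dual representation with weights $\beta_1,\dots,\beta_d$, containing a point with closed orbit and finite stabilizer. Let $U$ be an irreducible representation with highest weight $\eta$. If
\[
\eta+2\rho\in\Bigl\{\sum c_i\beta_i\ :\ -1<c_i\leq 0\Bigr\},
\]
then $(\CC[W]\otimes U^\vee)^{G^\circ}$ is zero or a maximal Cohen--Macaulay module over $\CC[W]^{G^\circ}$.
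\end{theorem}

\section{Vanishing}\label{section-vanishing}

The goal of this section is Theorem \ref{thm-upper}, which bounds the cohomology of $\Gamma\cE$ from above and computes the top group.

\subsection{Nilpotent symmetric matrices}
We recall some facts from \cite{KR}. The nilpotent cone $\mathfrak{N}\subseteq\fp$ consists of finitely many $G$-orbits. Every $e\in\mathfrak{N}$ belongs to an $\mathfrak{sl}_2$-triple $(e,h,f)$ with $h\in\fg$ and $f\in\fp$. Let $V_e$ be the kernel of $e$, and let $\fg_e$ and $\fp_e$ be the spaces of matrices in $\fg$ and $\fp$ that commute with $e$. For a space $U$ on which $h$ acts, let $U(j)$ be the eigenspace with eigenvalue $j$. The eigenvalues on $V_e$, $\fg_e$ and $\fp_e$ are non-negative integers. The stabilizer of $e$ is $G_e=G_0\ltimes \exp\fu$, where $G_0$ is the reductive centralizer of the triple and $\fu=\bigoplus_{j\geq1}\fg_e(j)$.

Let $\lambda_1,\lambda_2,\dots$ be the sizes of the Jordan blocks of $e$. Set
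\[
d(e):=\sum_i\binom{\lambda_i}{2},\qquad \ell(U):=\sum_j (j+1)\dim U(j).
\]

\begin{lemma}\label{lem-weights}
We have $\ell(V_e)=k$, $\ell(\fg_e)=g-d(e)$ and $\ell(\fp_e)=s+d(e)$.
\end{lemma}
\begin{proof}
An irreducible $\mathfrak{sl}_2$-module of highest weight $j$ has dimension $j+1$. Hence $\ell(V_e)=k$ and $\ell(\fg_e)+\ell(\fp_e)=k^2$.

Let $j$ be the largest eigenvalue of $h$ on $V$. The form $\langle v,e^jv'\rangle$ on $V(-j)$ is symmetric and non-degenerate. A non-isotropic vector for it generates a non-degenerate irreducible submodule of $V$, whose orthogonal complement is again a submodule. So $V$ is an orthogonal sum of irreducible modules $V_i$ of dimension $\lambda_i$.

Transposition preserves the centralizer of $e$ and the eigenvalues of $h$. For $i\neq i'$ it exchanges $\Hom(V_i,V_{i'})$ and $\Hom(V_{i'},V_i)$, so these spaces contribute equally to $\ell(\fg_e)$ and $\ell(\fp_e)$. The centralizer of $e$ in $\End(V_i)$ is spanned by the powers of $e$, which are symmetric. Therefore
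\[
\ell(\fp_e)-\ell(\fg_e)=\sum_i\lambda_i^2=k+2d(e),
\]
and the lemma follows.
\end{proof}

\subsection{A vanishing theorem on the nilpotent cone}
Let $t\in\mathbb{G}_m$ act on the matrix $\Phi\in\fp$ by $t^2$. Then graded $G$-equivariant $\CC[\fp]$-modules are the same as $(G\times \mathbb{G}_m)$-equivariant quasi-coherent sheaves on $\fp$. For a bounded complex $K$ of such modules, let $\cE(K)$ be the total complex of
\[
\bigl(\cM\otimes_{\CC[\fp]}K\otimes\Det^{k+\epsilon}\bigr)^G.
\]
Since $\cM$ is free over $\CC[\fp]$ and $G$ is reductive, this defines an exact functor on the bounded derived category, and it commutes with direct sums. We have
\[
\Gamma\cE=\cE(R\Gamma_{\mathfrak N}\OO_\fp).
\]

\begin{lemma}\label{lem-orbit}
Let $\mathbb{O}$ be the orbit of $e\in\mathfrak N$. Then
\[
H^i\bigl(\cE(R\Gamma_{\mathbb O}\OO_\fp)\bigr)=0
\]
for all $i>-s-4d(e)$.
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the normal bundle of $\mathbb O$ in $\fp$, and let $c$ be its rank. On an open set in which $\mathbb O$ is closed, the only non-zero local cohomology sheaf is $\mathcal H^c_{\mathbb O}(\OO_\fp)$. The annihilators of the powers of the ideal of $\mathbb O$ give it an exhaustive increasing filtration, with quotients
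\[
\mathcal V=\Sym^m\mathcal N\otimes\det\mathcal N,\qquad m\geq 0.
\]
Cohomology commutes with increasing unions, so it is enough to prove the bound for the complexes $\cE(R\Gamma(\mathbb O,\mathcal V))[-c]$.

The variety $G/G_0$ is affine, and $G/G_0\to\mathbb O$ is a bundle of affine spaces. Its relative de Rham complex represents $R\Gamma(\mathbb O,\mathcal V)$ by $(\CC[G]\otimes\bigwedge^\bullet\fu^\vee\otimes\mathcal V_e)^{G_0}$. Therefore $\cE(R\Gamma(\mathbb O,\mathcal V))[-c]$ is quasi-isomorphic to the total complex of
\begin{equation}\label{eq-fiber}
\Bigl(\textstyle\bigwedge^\bullet\fu^\vee\otimes \mathcal V_e[-c]\otimes\cM_e\otimes\Det^{k+\epsilon}\Bigr)^{G_0},
\end{equation}
where $\cM_e$ is the fiber of $\cM$ at $\Phi=e$. The differentials are $Q$ and the Chevalley--Eilenberg differential.

The subgroup $\{(t^{-h},t)\}\subseteq G\times\mathbb G_m$ fixes $e$, and on $G$-invariants it acts as $\mathbb G_m$ does. Hence the degrees in \eqref{eq-fiber} are computed with this subgroup. Concretely, the degree of a linear function on an eigenspace $U(j)$ is its original degree minus $j$. We bound the three factors of \eqref{eq-fiber} separately.

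A linear function on $\fu(j)$, viewed as a cochain, has total degree $1-j\leq 0$. So the first factor lies in degrees at most $0$.

The conormal space of $\mathbb O$ at $e$ consists of the functions $\tr(y\Phi)$ with $y\in\fp_e$. For $y\in\fp_e(j)$ this is a linear function on $\fp(-j)$, so it has degree $2+j$. Thus $\mathcal N_e$ lies in negative degrees, and $\mathcal V_e[-c]$ lies in degrees at most
\[
c-\sum_j(2+j)\dim\fp_e(j)=-\ell(\fp_e)=-s-d(e).
\]

At $\Phi=e$ the map $\nu$ becomes a linear map $\nu_e:\fp^3\oplus V^\epsilon\to W'^\vee$, and $(\cM_e,Q_+)$ is its Koszul complex. Hence
\[
H^\bullet(\cM_e,Q_+)\cong \CC[\ker\nu_e]\otimes\textstyle\bigwedge^\bullet(\operatorname{coker}\nu_e)\otimes\det(\operatorname{im}\nu_e).
\]
Here $\ker\nu_e=\fp_e^3\oplus V_e^\epsilon$ and $\operatorname{coker}\nu_e=(\fg_e^3\oplus V_e^\epsilon)^\vee$, so the first two factors lie in degrees at most $0$. Since $h$ is traceless on $W'$, the line $\det W'^\vee$ has degree $-3g-\epsilon k$. By Lemma \ref{lem-weights}, the line $\det(\operatorname{im}\nu_e)$ then has degree
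\[
-3g-\epsilon k+3\ell(\fg_e)+\epsilon\,\ell(V_e)=-3d(e).
\]
Lemma \ref{lem-perturb} gives $H^i(\cM_e,Q)=0$ for $i>-3d(e)$.

Finally, filter \eqref{eq-fiber} by the exterior powers of $\fu^\vee$. This filtration is finite, and $G_0$ is reductive. Adding the three bounds proves the lemma.
\end{proof}

\begin{theorem}\label{thm-upper}
We have $H^i(\Gamma\cE)=0$ for all $i>-s$. If $\epsilon=1$, there is an isomorphism of $R^0$-modules
\[
H^{-s}(\Gamma\cE)\cong D.
\]
\end{theorem}
\begin{proof}
Filter $\mathfrak N$ by closed subsets, starting with the origin and adding one orbit at a time. We have $d(e)\geq 1$ for $e\neq0$. By Lemma \ref{lem-orbit}, the map $\cE(R\Gamma_{\{0\}}\OO_\fp)\to\Gamma\cE$ is therefore an isomorphism on $H^i$ for $i\geq -s$.

Now $R\Gamma_{\{0\}}\OO_\fp=H^s_{\{0\}}(\OO_\fp)[-s]$, and
\[
H^s_{\{0\}}(\OO_\fp)=\bigoplus_{m\geq0}\det\fp\otimes\Sym^m\fp,
\]
with the $m$-th summand in degree $-2s-2m$. Hence $\cE(R\Gamma_{\{0\}}\OO_\fp)$ lies in degrees at most $-s$. In degrees $-s-1$ and $-s$ only the summand $m=0$ contributes, and the entries of $\Phi$ annihilate it. So the last differential is the $G$-invariant part of
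\[
Q_-:\CC[\fp^3\oplus V^\epsilon]\otimes W'^\vee\lra\CC[\fp^3\oplus V^\epsilon],
\]
twisted by the character $\det\fp\otimes\Det^{k+\epsilon}$. For $\epsilon=1$ this character is trivial, and the cokernel is $\CC[C]^G=D$.
\end{proof}

\section{Duality}\label{section-duality}

We now show that $\cE$ is self-dual, and we use this to turn Theorem \ref{thm-upper} into a lower bound. Throughout this section $k\geq2$.

Let $W^\circ\subseteq W$ be the open set where $T_1,T_2,T_3,\Phi$ generate the algebra $\End(V)$, and where $u\neq0$ if $\epsilon=1$. A diagonal matrix with distinct eigenvalues and a matrix with no zero entries generate $\End(V)$. Applying this to $(T_1,T_2)$ and to $(T_3,\Phi)$, we see that $W\setminus W^\circ$ has codimension at least two. The set $W^\circ$ is defined by the non-vanishing of invariants, namely of some $\det(\tr(w_iw_j))$ formed with $k^2$ words $w_i$ in the four matrices, and of some $\langle u,wu\rangle$ if $\epsilon=1$. The stabilizers on $W^\circ$ are trivial if $\epsilon=1$ and equal to $\{\pm1\}$ if $\epsilon=0$. Hence the orbits in $W^\circ$ are closed in $W$. By Luna's slice theorem, $W^\circ$ is a principal bundle under $G$, respectively $G/\{\pm1\}$, over a smooth open subset of $\Spec R$. The complement of this subset has codimension at least two, since otherwise its preimage would contain a divisor. In particular $\dim R=\dim W-g$.

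\begin{lemma}\label{lem-mcm}
The $R$-module $\cE$ is zero or maximal Cohen--Macaulay.
\end{lemma}
\begin{proof}
Let $G^\circ=SO(V)$. The ring $\CC[W]^{G^\circ}$ is finite over $R$, and $\cE$ is a direct summand of $\cM^{G^\circ}$. So it is enough to check the hypothesis of Theorem \ref{thm-vdb} for every weight $\eta$ of $\bigwedge^\bullet W'$.

For a non-zero real cocharacter $\gamma$ of a maximal torus and a representation $U$, let $U_+$ be the sum of the positive values of $\gamma$ on the weights of $U$. The weights of $\fp$ are those of $\fg$ together with the doubles of the weights of $V$. Hence $\fp_+=\fg_++2V_+$, where $V_+>0$. Since $\eta+2\rho$ is a sum of some of the weights of $W'\oplus\fg$, we get
\[
\langle\gamma,\eta+2\rho\rangle\leq 4\fg_++\epsilon V_+<4\fp_++\epsilon V_+=W_+ .
\]
As this holds for all $\gamma$, the point $\eta+2\rho$ is interior to the zonotope $\sum[0,1]\beta_i$. This zonotope equals $\sum[-1,0]\beta_i$, because $W$ is self-dual. Its interior points are the sums $\sum c_i\beta_i$ with $-1<c_i<0$.
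\end{proof}

The differential $Q$ is homogeneous for the usual degree of polynomials on $W$, so the cohomology of $\cE$ is graded by this degree as well. In the next statement, $(-)^\vee$ denotes the graded dual.

\begin{theorem}\label{thm-duality}
For every $i$ there is an isomorphism of $R^0$-modules
\[
H^i(\Gamma_\fm\cE)\cong H^{4k-2s-i}(\cE)^\vee .
\]
\end{theorem}
\begin{proof}
If $\epsilon=0$ and $k$ is odd, then $-1\in G$ acts on $\cM\otimes\Det^k$ by $-1$. So $\cE=0$, and we may exclude this case. Set $b:=\dim R$. By Lemma \ref{lem-mcm} and graded local duality,
\[
\Gamma_\fm\cE\simeq H^b_\fm(\cE)[-b]\cong\Hom_R(\cE,\omega_R)^\vee[-b],
\]
where the differentials are induced by $Q$.

The module $\omega_R$ is the reflexive module of top forms, and its pullback to $W^\circ$ is $\OO\otimes\det W^\vee\otimes\det\fg$. Modules of covariants are the modules of sections of the associated vector bundles on $W^\circ/G$. Therefore
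\[
\Hom_R(\cE,\omega_R)\cong\Bigl(\Hom_{\CC[W]}(\cM,\CC[W])\otimes\Det^{k+\epsilon}\otimes\det W^\vee\otimes\det\fg\Bigr)^G .
\]

Let $x\mapsto\bar x$ be the $\CC[W]$-linear involution of $\cM$ that reverses the order of exterior products. The top component of $\bar x\wedge y$ defines a perfect pairing
\[
\cM\times\cM\lra\CC[W]\otimes\det W'^\vee,
\]
for which both $Q_+$ and $Q_-$ are self-adjoint. Hence $\Hom_{\CC[W]}(\cM,\CC[W])\cong\cM\otimes\det W'$, compatibly with $Q$. The group $G$ acts trivially on the line $\det W'\otimes\det W^\vee\otimes\det\fg$, since each of $\fg$, $\fp$ and $V$ occurs an even number of times. This line has degree $\dim W'+2s$. So $\Hom_R(\cE,\omega_R)\cong\cE[-\dim W'-2s]$, and it remains to note that
\[
b-\dim W'-2s=2s-4g=4k-2s.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor-lower}
We have $H^i(\cE)=0$ for all $i<(1-\epsilon)k-s$.
\end{corollary}
\begin{proof}
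Let $H$ be the total cohomology of $\Gamma\cE$. By Theorem \ref{thm-upper}, it is a graded $R$-module lying in degrees at most $-s$. So the elements of $R$ of positive degree act locally nilpotently on $H$. It follows that $H^j_\fm(H)=H^j_{\fm\cap R^0}(H)$, and this module again lies in degrees at most $-s$.

For $x\in\CC[W]\otimes W'^\vee$, the anticommutator of $Q$ with exterior multiplication by $x$ is multiplication by $x(\mu)$. If an element of $R^0$ lies in the ideal generated by the entries of the $[T_i,T_j]$, then it equals $x(\mu)$ for an invariant $x$, and so it annihilates $H$. Thus the support of $H$ in $\Spec R^0$ has dimension at most $(3+\epsilon)k$. For $\epsilon=1$ this is Lemma \ref{lem-strata}. For $\epsilon=0$ it holds because the invariants of a commuting triple are determined by its joint eigenvalues. Hence $H^j_\fm(H)=0$ for $j>(3+\epsilon)k$.

Since $\Gamma_\fm\cE\simeq\Gamma_\fm\Gamma\cE$, the \v{C}ech spectral sequence gives $H^i(\Gamma_\fm\cE)=0$ for $i>(3+\epsilon)k-s$. We conclude by Theorem \ref{thm-duality}.
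\end{proof}

\section{Localization}\label{section-localization}

The upper bound concerns $\Gamma\cE$, while the lower bound concerns $\cE$. Here we show that these two complexes have the same cohomology, and we prove Theorem \ref{thm-local}.

We view $\Spec\Lambda_k$ as the space of monic polynomials of degree $k$. Write $k=k'+k''$ with $k',k''\geq1$, and let $\Omega\subseteq\Spec(\Lambda_{k'}\otimes\Lambda_{k''})$ be the affine open set of coprime pairs. Multiplication defines an \'etale map $\Omega\to\Spec\Lambda_k$. The following lemma is a form of Kn\"orrer periodicity \cite{Kno}.

\begin{lemma}\label{lem-factor}
Up to shifts of degree, the following hold.
\begin{enumerate}
\item The modules $H^\bullet(\cE^\epsilon_k)$ and $H^\bullet(\cE^\epsilon_{k'})\otimes H^\bullet(\cE^\epsilon_{k''})$ have isomorphic pullbacks to $\Omega$.
\item The modules $H^\bullet(\cE^1_k)$ and $H^\bullet(\cE^0_k)$ become isomorphic after inverting $\det\Phi$.
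\end{enumerate}
\end{lemma}
\begin{proof}
Write $V=V'\oplus V''$ with $V'=\CC^{k'}$ and $V''=\CC^{k''}$, and use primes for the associated objects. A coprime factorization of the characteristic polynomial of $\Phi$ gives an orthogonal decomposition of $V$. Hence
\[
\fp\times_{\Spec\Lambda_k}\Omega\cong G\times^{G'\times G''}\mathfrak s,
\]
where $\mathfrak s\subseteq\fp'\times\fp''$ is the set of pairs with disjoint spectra. The pullback of $\cE_k^\epsilon$ to $\Omega$ is therefore $(\cM_{\mathfrak s}\otimes\Det^{k+\epsilon})^{G'\times G''}$, where $\cM_{\mathfrak s}$ is the restriction of $\cM$ to $\Phi\in\mathfrak s$.

Split the matrices $T_i$ and $\theta_i$ into block diagonal and off-diagonal parts. Consider the surjection
\[
\psi:\cM_{\mathfrak s}\lra(\cM'\otimes\cM'')_{\mathfrak s}\otimes\det(V'\otimes V'')^{\otimes 3}
\]
that sets the off-diagonal parts of the $T_i$ to zero, and keeps only the terms containing the top exterior power of the off-diagonal coordinates of the $\theta_i$. When the $T_i$ and $\Phi$ are block diagonal, $\mu$ and $\nu$ have no off-diagonal components. So $\psi$ commutes with $Q_-$ and with $Q_+$.

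For $\Phi\in\mathfrak s$, the map $[\Phi,-]$ is an isomorphism from the off-diagonal part of $\fp$ to that of $\fg$. Hence the off-diagonal components of $\nu$ form a regular sequence, which generates the ideal of the off-diagonal entries of the $T_i$. It follows that $\psi$ is a quasi-isomorphism for the Koszul differential $Q_+$. By Lemma \ref{lem-perturb} applied to $\ker\psi$, it is also one for $Q$. Finally, $G'$ acts on $\Det^{k+\epsilon}\otimes\det(V'\otimes V'')^{\otimes3}$ through
\[
\Det^{k+\epsilon+3k''}=\Det^{k'+\epsilon},
\]
and similarly for $G''$. Taking invariants proves (1).

For (2), set $u=0$ and keep only the terms containing the top exterior power of the coordinates of $\chi$. When $\Phi$ is invertible, the entries of $\Phi u$ form a regular sequence generating the ideal of the entries of $u$. The same argument applies, and the character becomes $\Det^{k+1}\otimes\Det=\Det^k$.
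\end{proof}

\begin{theorem}\label{thm-support}
For every $k\geq1$, the complex $\cE^0_k$ is acyclic and the map $\Gamma\cE^1_k\to\cE^1_k$ is a quasi-isomorphism.
\end{theorem}
\begin{proof}
We prove the first statement by induction on $k$. For $k=1$ the group $G$ acts trivially on $\cM$ and non-trivially on $\Det$, so $\cE^0_1=0$. Let $k\geq2$. By induction and Lemma \ref{lem-factor}(1), the module $H^\bullet(\cE^0_k)$ is supported on the polynomials with a single root.

When $\epsilon=0$, the differential does not change if we add a scalar to $\Phi$. Thus $\cE^0_k=\CC[\phi]\otimes\overline\cE$, where $\phi=\tr\Phi$ and $\overline\cE$ is formed with traceless $\Phi$. By the previous paragraph, the invariants of positive degree of the traceless part of $\Phi$ act locally nilpotently on $H^\bullet(\overline\cE)$. Therefore
\[
H^\bullet(\Gamma\cE^0_k)\cong H^\bullet(\overline\cE)\otimes\bigl(\CC[\phi^{\pm1}]/\CC[\phi]\bigr)[-1],
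\]
where $\phi^{-1}$ has total degree $-1$. Suppose that $H^i(\overline\cE)\neq0$. Then $H^{i-1}(\Gamma\cE^0_k)\neq0$, so $i\leq 1-s$ by Theorem \ref{thm-upper}. But also $H^i(\cE^0_k)\neq0$, so $i\geq k-s$ by Corollary \ref{cor-lower}. This is impossible for $k\geq2$. Hence $\cE^0_k$ is acyclic.

By Lemma \ref{lem-factor}(2), the module $H^\bullet(\cE^1_k)$ now vanishes near every polynomial with no zero root. By Lemma \ref{lem-factor}(1), it then vanishes near every polynomial with at least one non-zero root. So it is supported at the origin of $\Spec\Lambda_k$, which gives the second statement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-local}]
Take $\epsilon=1$. By Theorem \ref{thm-upper}, Corollary \ref{cor-lower} and Theorem \ref{thm-support}, the only non-zero cohomology group of $\cE$ is $H^{-s}(\cE)\cong D$. Theorem \ref{thm-duality} then gives
\[
H^i_\fm(D)\cong H^{i-s}(\Gamma_\fm\cE)\cong H^{4k-i-s}(\cE)^\vee .
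\]
This vanishes for $i\neq4k$, so $D$ is Cohen--Macaulay. For $i=4k$ it is the graded dual of a cyclic module, so its socle is one-dimensional and $D$ is Gorenstein. By Lemma \ref{lem-strata} and Serre's criterion, $D$ is a normal domain. Restriction to diagonal matrices is injective because $Y^\circ$ is dense, and it sends the generators of $D$ to the stated functions.

The canonical module of $D$ is free, with a homogeneous generator. On $Y^\circ$ this generator is a unit times $\bigwedge_i (d^3z_i\wedge da_i)$. The units of $\CC[Y^\circ]$ have mass degree zero, so the generator has mass degree $k$.
\end{proof}

\section{Secant varieties}

It remains to pass from Theorem \ref{thm-local} to Theorems \ref{thm-main} and \ref{thm-secant}. Let $X$ be a smooth projective threefold. Recall that $L$ is $(k-1)$-jet ample if $H^0(X,L)$ surjects onto $L\otimes\OO_X/\prod\fm_{x_i}^{m_i}$ whenever $\sum m_i=k$. The line bundle $\omega_X\otimes A^4\otimes B$ is globally generated, by Kodaira vanishing and Castelnuovo--Mumford regularity. Hence $\omega_X\otimes A^m\otimes B$ is $(m-4)$-jet ample. In what follows we only assume that $L$ is $(k-1)$-jet ample.

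Let $Y$ be the total space of $L^{-1}$. The affine morphism $\Sym^kY\to\Sym^kX$ corresponds to a sheaf of graded domains $\cB=\bigoplus_{t\geq0}\cB_t$. Let $\cD\subseteq\cB$ be the subalgebra generated by $\cB_1$ over $\cB_0=\OO_{\Sym^kX}$.

\begin{lemma}\label{lem-etale}
We have $\Sec_k(X)=\Proj\cD$. Near every point of $\Sym^kX$, the algebra $\cD$ is the pullback of $D$, with its mass grading, along an \'etale map to $\Sym^k\CC^3$.
\end{lemma}
\begin{proof}
The sheaf $\cB_1$ is the pushforward of $L\boxtimes\OO$ along the addition map $X\times\Sym^{k-1}X\to\Sym^kX$. The induced map $X\times\Sym^{k-1}X\to X\times\Sym^kX$ is a closed embedding, because symmetric functions are generated by power sums. On its image we have $\prod_i(f(x)-f(x_i))=0$ for every local function $f$. So the fiber over a cycle $\sum m_ix_i$, with the $x_i$ distinct, is a subscheme of $X$ on which $f^{m_i}$ vanishes at $x_i$ for general $f\in\fm_{x_i}$. These powers generate $\fm_{x_i}^{m_i}$. By jet ampleness, $H^0(X,L)$ generates $\cB_1$.

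Thus $\Proj\cD$ is an integral closed subscheme of $\Sym^kX\times\PP^r$. Its fiber over a reduced cycle is the span of that cycle, so it equals $\Sec_k(X)$.

For the trivial bundle on $\CC^3$, the same argument shows that the functions $\sum a_if(z_i)$ generate $\cB_1$. In that case $\cD=D$ by Theorem \ref{thm-local}. In general, given $\xi\in\Sym^kX$, choose a neighborhood $U$ of its support on which $L$ is trivial, and an \'etale map $U\to\CC^3$ that is injective on the support. Then $U^k\to(\CC^3)^k$ preserves the stabilizers in the symmetric group of the points over $\xi$. Hence $\Sym^kU\to\Sym^k\CC^3$ is \'etale near $\xi$, and there $U^k$ is the pullback of $(\CC^3)^k$. So $\cB$, and with it $\cD$, is pulled back from $\CC^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By Lemma \ref{lem-etale} and Theorem \ref{thm-local}, the scheme $\Spec\cD$ is normal and Gorenstein. The complement of its zero section is a $\mathbb G_m$-bundle over $\Sec_k(X)$, so $\Sec_k(X)$ is normal and Gorenstein as well.

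Moreover $\omega_\cD\cong\cD(-k)\otimes\mathcal L$ for a line bundle $\mathcal L$ on $\Sym^kX$. Over the reduced cycles, $\Spec\cD$ is a free quotient of an open subset of $Y^k$. The canonical bundle of $Y$ is generated by $\omega_X\otimes L$ in degree one. Since $\dim Y$ is even, the symmetric group permutes the factors of $\omega_Y^{\boxtimes k}$ without signs. Hence $\mathcal L\cong S_{k,\omega_X\otimes L}$ over the reduced cycles. This isomorphism extends to the normal variety $\Sym^kX$, because the remaining cycles have codimension three.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-secant}(1)]
An \'etale map as in Lemma \ref{lem-etale} identifies the formal neighborhoods of the supports of $\xi$ and of its image. So Lemma \ref{lem-strata} shows that $(\xi,y)$ belongs to $\Sec_k(X)$ if and only if $y\in\Span Z$ for a finite subscheme $Z\subseteq X$ with $[Z]\leq\xi$.

Since $L$ is $(2k-1)$-jet ample, it separates subschemes of length $2k$. Hence $\Span Z\cap\Span Z'=\Span(Z\cap Z')$ whenever $Z$ and $Z'$ have length at most $k$. Among such subschemes, there is therefore a smallest one $Z_y$ whose span contains a given $y\in\sigma_k(X)$. If $Z_y$ has length $j$, then as a set
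\[
\alpha^{-1}(y)=[Z_y]+\Sym^{k-j}X .
\]
So $\alpha$ has connected fibers. It is birational onto $\sigma_k(X)$, because $j=k$ for general $y$. As $\Sec_k(X)$ is normal, $\alpha$ factors through a surjection onto the normalization of $\sigma_k(X)$. The fibers of the normalization map are then finite and connected, so they are points.
\end{proof}

We write $\OO(t):=\alpha^*\OO_{\PP^r}(t)$. The next lemma says that $\pi$ has the same range of vanishing as a $\PP^{k-1}$-bundle, although it is not flat.

\begin{lemma}\label{lem-push}
For $t>-k$ we have $\pi_*\OO(t)=\cD_t$, and $R^i\pi_*\OO(t)=0$ for all $i\geq1$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem-etale}, we must show that $R\Gamma_{D_+}(D)_t=0$, where $D_+=\bigoplus_{t>0}D_t$. This is a bounded complex whose cohomology groups are finitely generated graded $D_0$-modules. Its local cohomology at the origin of $\Spec D_0$ is $R\Gamma_\fm(D)_t$, which vanishes for $t>-k$ by Theorem \ref{thm-local} and local duality. A complex of this kind with no local cohomology at the origin is zero.
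\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-secant}(2)]
Let $Z_t\subseteq\Sym^kX\times\Sym^tX$ be the reduced locus of pairs $(\xi,\zeta)$ such that the support of $\zeta$ is contained in that of $\xi$. It does not depend on $L$. Over $\Sym^kU$, for an affine open set $U$ on which $L$ is trivial, $\cD_t$ consists of the functions
\[
\sum_{i_1,\dots,i_t}F(\xi;x_{i_1},\dots,x_{i_t})\,a_{i_1}\cdots a_{i_t},
\]
where $F$ is a section of $\OO\boxtimes S_{t,L}$ on $\Sym^kU\times\Sym^tU$. Such a function is zero exactly when $F$ vanishes on $Z_t$. Hence $\cD_t$ is the pushforward of $(\OO\boxtimes S_{t,L})|_{Z_t}$ along the finite map $Z_t\to\Sym^kX$.

For a line bundle $N$ on $X$, set $\cF_N:=\pi^*S_{k,N}$. By Lemma \ref{lem-push}, the sheaf $\cF_N(t)$ has no cohomology for $-k<t<0$, while for $t\geq 0$ we have
\[
H^i(\Sec_k(X),\cF_N(t))\cong H^i(Z_t,S_{k,N}\boxtimes S_{t,L}).
\]
If $N$ and $L$ are sufficiently ample, then Fujita's vanishing theorem shows that these groups are zero for $i\geq1$ and $0\leq t\leq4k$. Since $\dim\Sec_k(X)=4k-1$, the Koszul complex of the surjection $H^0(X,L)\otimes\OO\to\OO(1)$ propagates this vanishing to all larger $t$. Thus
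\begin{equation}\label{eq-positive}
H^i(\Sec_k(X),\cF_N(t))=0\qquad\text{for }i\geq1\text{ and }t>-k .
\end{equation}

When $L$ is sufficiently ample, we may write $\omega_X\otimes L=N\otimes N'$ in such a way that \eqref{eq-positive} holds for both $N$ and $N'$. Theorem \ref{thm-main} and Serre duality give
\[
H^i(\Sec_k(X),\cF_N(t))\cong H^{4k-1-i}(\Sec_k(X),\cF_{N'}(-k-t))^\vee,
\]
which is zero for $i<4k-1$ and $t<0$. Moreover \eqref{eq-positive} implies that $R^i\alpha_*\cF_N=0$ for $i\geq1$. As $\alpha$ is birational, $\alpha_*\cF_N$ has rank one on $\sigma_k(X)$. We have shown that it has no intermediate cohomology, no sections in negative degrees, and no top cohomology in degrees greater than $-k$. Its section module is therefore Cohen--Macaulay of dimension $4k$, lies in non-negative degrees, and has regularity at most $3k$.
\end{proof}

\end{document}
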